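\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gest}{\widehat{g}_n}
\newcommand{\Dest}{\widehat{D}_K}
\newcommand{\Iest}{\widehat{I}}
\newcommand{\Hb}{\mathcal{H}^{[\,]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Convergence rates for divergence and likelihood ratio
estimation by monotone chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence rates obtained
by Nguyen, Wainwright and Jordan for $M$-estimators of the likelihood
ratio and the Kullback-Leibler divergence. The proof chains along a
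decreasing sequence of upper brackets. Every link of such a chain is
nonpositive, so that its upper deviations are controlled by its second
moment alone. This removes the adaptive truncation behind the usual
bracketing inequalities, and no result from empirical process theory
needs to be quoted. A single inequality yields the rates for both the
constrained and the penalized estimator. It also shows that the
$n^{-1/2}$ rate for the divergence needs no lower bound on the function
class. We show by example that, for the penalized estimator, this last
rate does need an upper bound on the regularization parameter.
\end{abstract}

\section{Introduction}

Many procedures in statistics and information theory compare two
distributions $\PP$ and $\QQ$ that are accessible only through samples.
The natural objects to estimate are then the likelihood ratio
$g_0=d\PP/d\QQ$ and the Kullback-Leibler (KL) divergence. Nguyen,
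Wainwright and Jordan~\cite{NWJ} estimate both at once, by maximizing an
empirical version of the dual representation of the divergence over a
class of candidate ratios, with either a constraint or a penalty on
their complexity. Their main results (Theorems 2 and 3 of~\cite{NWJ})
concern classes whose bracketing entropy at scale $\delta$ is of order
$\delta^{-\gamma}$, where $\gamma<2$. The ratio is then estimated at rate
$n^{-1/(2+\gamma)}$ in Hellinger distance, and the divergence at rate
$n^{-1/2}$.

The proofs in~\cite{NWJ} follow the theory of nonparametric maximum
likelihood~\cite{BM,WS,vdG}. They quote a uniform Bernstein inequality
and two results on the modulus of continuity of empirical processes
(Theorem 5.11 and Lemmas 5.13 and 5.14 of van de Geer~\cite{vdG}), and
combine these with peeling over Hellinger shells and an analysis of four
cases. Most of the difficulty lies in the quoted results. Bernstein's
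inequality requires the links of a chain to be small in more than the
$L_2$ sense, which $L_2$ brackets do not guarantee. The standard remedy
is the adaptive truncation of Bass~\cite{Bass} and
Ossiander~\cite{Oss}, in which the chain is stopped at a depth that
varies from point to point. Pollard~\cite{Pol} and van de Geer and
Lederer~\cite{vdGL} give streamlined treatments of bracketing, and
Massart and N\'ed\'elec~\cite{MN} avoid the truncation by working with
$L_1$ brackets instead. Recent work on likelihood methods, such as that
of Kaji~\cite{Kaji}, weakens the hypotheses while continuing to rely on
the classical maximal inequalities.

Our first contribution is the observation that the truncation can be
omitted. Approximate a function $f$ from above by the running minima
$v_0\ge v_1\ge\cdots\ge f$ of its upper brackets. The links
$d=v_k-v_{k-1}$ are nonpositive, and hence
\[
e^{\tau d}\le 1+\tau d+\tfrac12\tau^2d^2\qquad\text{for every }\tau>0.
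\]
Only upper deviations matter for our problem, and for these the links
behave as sub-Gaussian variables, however large their values may be.
Ordinary chaining therefore applies.

Our second contribution is to deduce all of the rates from one bound on
the empirical criterion (Lemma~\ref{LemKey}). The rates for the
constrained estimator can be read off from it, and those for the
penalized estimator follow after summing one geometric series. There is
no localization to Hellinger shells and no division into cases. Apart
from calculus, the proof uses only the inequalities of Jensen and Markov.

Several ingredients are not ours. Running minima of brackets are
standard in arguments of Ossiander's type, where they are used together
with truncation. The sub-Gaussian bound for variables of one sign is
well known; see Maurer~\cite{Mau}. Replacing $g$ by $(g+g_0)/2$ is a
classical device~\cite{BM,vdG} that is also used in~\cite{NWJ}, and
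one-sided bounds for likelihood ratios are central to Wong and
Shen~\cite{WS}. Keeping a negative quadratic term inside the supremum,
in place of localizing, is the idea of the offset processes of Liang,
Rakhlin and Sridharan~\cite{LRS}. We have not found an earlier use of
the sign of the links to dispense with truncation.

Section~\ref{SecEst} recalls the estimators. Section~\ref{SecRates}
states the convergence theorems and derives them from
Lemma~\ref{LemKey}. Section~\ref{SecExt} gives two extensions, and
Section~\ref{SecConc} concludes. The chaining argument and the proof of
Lemma~\ref{LemKey} are in Appendices~\ref{AppChain} and~\ref{AppKey}.

\medskip
\noindent{\bf Notation:} We write $\mu f$ for $\int f\,d\mu$, $z_+$ for
$\max(z,0)$, and $\|\cdot\|$ for the norm of $L_2(\QQ)$. A
$\delta$-bracket is a pair of measurable functions $l\le u$ with
$\|u-l\|\le\delta$; it contains $f$ if $l\le f\le u$ pointwise. The
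logarithm of the least number of $\delta$-brackets covering a class
$\mathcal F$ is denoted by $\Hb_\delta(\mathcal F)$. The symbols $\E$ and
$O_P$ refer to the joint law of the data, and $C_\gamma$ is a constant
depending only on $\gamma$, whose value may change between occurrences.

\section{The estimators and their empirical criterion}
\label{SecEst}

Let $\PP\ll\QQ$, and put $g_0=d\PP/d\QQ$ and $D_K=\PP\log g_0$. Let
$\PP_n$ and $\QQ_n$ be the empirical distributions of two i.i.d.\
samples of size $n$, one from each law. Throughout, $\G$ is a class of
nonnegative measurable functions that contains (a version of) $g_0$. We
center the criterion of~\cite{NWJ} at $g_0$, which does not change its
maximizers:
\[
\ell_n(g):=\PP_n\log\frac{g}{g_0}-\QQ_n(g-g_0).
\]

\paragraph{Estimator E1:} $\gest$ is a maximizer of $\ell_n(g)$ over $\G$.

\paragraph{Estimator E2:} Given a complexity measure
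$I:\G\to[0,\infty]$ and a possibly random $\lambda_n>0$, $\gest$ is a
maximizer of $\ell_n(g)-\frac{\lambda_n}{2}I^2(g)$ over $\G$. We write
$\G_M:=\{g\in\G: I(g)\le M\}$.

\medskip
As in~\cite{NWJ}, the maximizers are assumed to exist. Our bounds
dominate the errors by measurable random variables, so they hold in
outer probability or expectation if $\gest$ is not measurable. The error
of $\gest$ is measured by
\[
h_\QQ^2(g_0,g):=\tfrac12\|\sqrt g-\sqrt{g_0}\|^2 ,
\]
and the divergence is estimated by
$\Dest:=\PP_n\log\gest-\QQ_n\gest+1$. Since $\QQ g_0=1$, we have
\begin{equation}
\label{EqnIdentity}
\Dest-D_K=\Delta_n+\ell_n(\gest),\qquad
\Delta_n:=(\PP_n-\PP)\log g_0-(\QQ_n-\QQ)g_0 .
\end{equation}
In all that follows $g_0$ is bounded above. Then both $\QQ g_0^2$ and
$\PP\log^2g_0=\QQ(g_0\log^2g_0)$ are finite, so that
$\E\Delta_n^2=O(1/n)$ and $\Delta_n=O_P(n^{-1/2})$.

\section{Convergence rate analysis}
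\label{SecRates}

Fix $0<\gamma<2$, and set $r_n:=n^{-2/(2+\gamma)}$. Note that
$r_n=o(n^{-1/2})$.

\subsection{Rates for estimator E1}

Let $\bar\G:=\{\sqrt{(g+g_0)/2}:g\in\G\}$. We assume that, for some
positive constants $A$ and $B$,
\begin{equation}
\label{AssE1}
g\le B\quad\text{for all }g\in\G,\qquad\text{and}\qquad
\Hb_\delta(\bar\G)\le A\delta^{-\gamma}\quad\text{for all }\delta>0.
\end{equation}

\begin{theorem}
\label{ThmE1}
Under condition~\eqref{AssE1}, estimator E1 has the following properties.
\begin{enumerate}
\item[(a)] $\E\,h_\QQ^2(g_0,\gest)=O(r_n)$. In particular,
$h_\QQ(g_0,\gest)=O_P(n^{-1/(2+\gamma)})$.
\item[(b)] $\Dest-D_K=\Delta_n+O_P(r_n)$. In particular,
$|\Dest-D_K|=O_P(n^{-1/2})$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} This contains Theorem 2 of~\cite{NWJ}, where
part (b) is obtained under the additional assumption that $\G$ is
uniformly bounded away from zero.

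\subsection{Rates for estimator E2}

For the penalized estimator we assume that, for some positive constants
$\eta_0$, $c$ and $A$,
\begin{subequations}
\label{AssE2}
\begin{gather}
I_0:=I(g_0)<\infty,\qquad g_0\ge\eta_0,\\
g\le cM\ \text{ for all }g\in\G_M,\qquad
\Hb_\delta(\G_M)\le A(M/\delta)^\gamma
\qquad (M\ge1,\ \delta>0).
\end{gather}
\end{subequations}
These conditions imply that $g_0$ is bounded above.

\begin{theorem}
\label{ThmE2}
Suppose that conditions~\eqref{AssE2} hold and that
$\lambda_n^{-1}=O_P(n^{2/(2+\gamma)})$. Then estimator E2 has the
following properties.
\begin{enumerate}
\item[(a)] $h_\QQ(g_0,\gest)=O_P(\lambda_n^{1/2})$ and $I(\gest)=O_P(1)$.
\item[(b)] $\Dest-D_K=\Delta_n+O_P(\lambda_n)$. In particular,
$|\Dest-D_K|=O_P(n^{-1/2})$ whenever $\lambda_n=O_P(n^{-1/2})$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:} Part (a) contains Theorem 3(a) of~\cite{NWJ}.
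Theorem 3(b) of that paper asserts the rate $n^{-1/2}$ under the
additional assumption that $g\ge\eta_0$ for all $g\in\G$. Its statement
does not specify $\lambda_n$, while its proof uses the Hellinger rate
given by $\lambda_n\asymp r_n$. Part (b) covers this choice, and every
larger one up to order $n^{-1/2}$, without the additional assumption.
The assertion cannot be extended to all sequences $\lambda_n\to0$ allowed
in part (a). Indeed, the following example shows that the exponent $1/2$
in our restriction on $\lambda_n$ cannot be lowered.

\begin{example}[Too much regularization]
Let $\lambda_n=n^{-\kappa}$ with $0<\kappa<1/2$, and choose
$0<\beta<\min(1,2-4\kappa)$. Let $\PP=\QQ$ be uniform on $[0,1]$, so that
$g_0=1$ and $D_K=0$. Let $\G$ consist of the constants $1+b$ with
$0\le b\le1$, and put $I^2(1+b)=1-b^\beta$. Conditions~\eqref{AssE2} hold
for any $\gamma\in(0,2)$, and every $g\in\G$ is at least $\eta_0=1$.
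Estimator E2 maximizes $\log(1+b)-b+\frac{\lambda_n}{2}b^\beta$. The
derivative of this function is positive near $0$ and negative at $1$, so
the maximizer satisfies
$\widehat b^{\,2-\beta}=\lambda_n\beta(1+\widehat b)/2\ge\lambda_n\beta/2$.
Consequently
\[
|\Dest-D_K|=\widehat b-\log(1+\widehat b)\ge\tfrac14\widehat b^{\,2}
\ge\tfrac14(\beta/2)^{2/(2-\beta)}\,n^{-2\kappa/(2-\beta)} ,
\]
which is not $O(n^{-1/2})$, since $2\kappa/(2-\beta)<1/2$.
\hfill$\diamondsuit$
\end{example}

\subsection{Proof of the convergence theorems}

Both theorems rest on the following lemma, which is proved in
Appendix~\ref{AppKey}.

\begin{lemma}
\label{LemKey}
Under condition~\eqref{AssE1}, there is a random variable $W\ge0$ with
$\E W\le C_\gamma(AB)^{2/(2+\gamma)}r_n$ such that, almost surely,
\[
\ell_n(g)+\tfrac18h_\QQ^2(g_0,g)\le W\qquad\text{for all }g\in\G.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmE1}]
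Since $\ell_n(\gest)\ge\ell_n(g_0)=0$, Lemma~\ref{LemKey} gives both
$h_\QQ^2(g_0,\gest)\le8W$ and $0\le\ell_n(\gest)\le W$. The first bound
is part (a). The second, with~\eqref{EqnIdentity}, is part (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmE2}]
Let $M_j=2^j\max(1,I_0)$ for $j\ge0$, so that $g_0\in\G_{M_j}$. We may
take the brackets for $\G_{M_j}$ to be nonnegative. As $g_0\ge\eta_0$,
the map $a\mapsto\sqrt{(a+g_0)/2}$ is increasing and
$(8\eta_0)^{-1/2}$-Lipschitz on $[0,\infty)$. Hence $\G_{M_j}$ satisfies
condition~\eqref{AssE1} with constants $A(8\eta_0)^{-\gamma/2}M_j^\gamma$
and $cM_j$. Lemma~\ref{LemKey} provides a variable $W_j$ for this class,
with
\[
\E W_j\le C\,2^{j\theta}r_n,\qquad
\theta:=\frac{2(1+\gamma)}{2+\gamma}<\frac32,
\]
where $C$ depends on neither $j$ nor $n$. Thus
$T:=\sum_{j\ge0}2^{-3j/2}W_j$ has $\E T=O(r_n)$, and so
$T/\lambda_n=O_P(1)$.

Write $\Iest=I(\gest)$. Comparing $\gest$ with $g_0$ shows that
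$\Iest<\infty$ and
$\ell_n(\gest)\ge\frac{\lambda_n}{2}(\Iest^2-I_0^2)$. The least $j$ with
$\Iest\le M_j$ satisfies $2^j\le1+2\Iest$, and $W_j\le2^{3j/2}T$.
Therefore, almost surely,
\begin{equation}
\label{EqnSandwich}
\frac{\lambda_n}{2}(\Iest^2-I_0^2)\;\le\;\ell_n(\gest)\;\le\;
T(1+2\Iest)^{3/2}-\tfrac18h_\QQ^2(g_0,\gest).
\end{equation}
In particular $\Iest^2\le I_0^2+(2T/\lambda_n)(1+2\Iest)^{3/2}$, which
forces $\Iest=O_P(1)$ because $3/2<2$. Returning
to~\eqref{EqnSandwich}, we find that $h_\QQ^2(g_0,\gest)$ and
$|\ell_n(\gest)|$ are both $O_P(\lambda_n)$. This proves part (a) and,
by~\eqref{EqnIdentity}, part (b).
\end{proof}

\section{Two extensions}
\label{SecExt}

\subsection{Limiting distribution of the divergence estimate}

Suppose that the two samples are independent. Applying the central limit
theorem to $\Delta_n$, we obtain
\[
\sqrt n\,(\Dest-D_K)\ \xrightarrow{\ d\ }\
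N\bigl(0,\ \Var_\PP(\log g_0)+\Var_\QQ(g_0)\bigr).
\]
This holds for E1 under the hypotheses of Theorem~\ref{ThmE1}, and for E2
under those of Theorem~\ref{ThmE2} if $\lambda_n=o_P(n^{-1/2})$. Holzmann
and Meister~\cite{HM} prove asymptotic normality for a different
estimator of the divergence, based on local polynomials.

\subsection{The least squares criterion}

The same argument gives Theorem 4 of~\cite{NWJ}, in which the KL
divergence is replaced by the $\chi^2$ divergence. The proof is in
Appendix~\ref{AppLS}.

\begin{theorem}
\label{ThmLS}
Suppose that $g\le B$ for all $g\in\G$ and that
$\Hb_\delta(\G)\le A\delta^{-\gamma}$ for all $\delta>0$. If $\gest$
maximizes $2\PP_ng-\QQ_ng^2$ over $\G$, then
$\E\|\gest-g_0\|^2=O(r_n)$.
\end{theorem}

\section{Conclusions}
\label{SecConc}

The convergence rates of~\cite{NWJ} follow from one upper bound on the
empirical criterion, and this bound needs only ordinary chaining once
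the links are arranged to have one sign. The maximal inequality in
Appendix~\ref{AppChain} makes no reference to likelihood ratios, so it
may shorten other analyses of $M$-estimators under bracketing conditions.

\appendix

\section{Monotone chaining}
\label{AppChain}

Let $\mu$ be a probability measure, and let $\mu_n$ be the empirical
distribution of $n$ independent draws from $\mu$. For $t>0$ and
$d\in L_2(\mu)$, define
\[
V_t(d):=\frac t2\,\mu\bigl(d^2e^{td_+}\bigr).
\]
We begin with the usual exponential bound for a finite maximum.

\begin{lemma}
\label{LemFinite}
If $V_t$ is finite on a finite nonempty set $D\subset L_2(\mu)$, then
\[
\E\max_{d\in D}\bigl\{(\mu_n-\mu)d-V_t(d)\bigr\}\le\frac{\log|D|}{nt}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $e^z\le1+z+\frac12z^2e^{z_+}$. Hence
$\mu e^{td}\le\exp\{t\mu d+tV_t(d)\}$, and the variable $\xi_d$ inside the
maximum satisfies $\E e^{nt\xi_d}\le1$. Jensen's inequality gives
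$\exp(nt\,\E\max_d\xi_d)\le\sum_d\E e^{nt\xi_d}\le|D|$.
\end{proof}

\begin{lemma}
\label{LemChain}
Let $(f_s)_{s\in S}$ be a family in $L_2(\mu)$, let $A,L>0$, and let
$0<\gamma<2$. Suppose that for every $\delta>0$ there are majorants
$f_s^\delta\ge f_s$ with
\[
\|f_s^\delta-f_s\|_{L_2(\mu)}\le L\delta\quad(s\in S),\qquad
\log\bigl|\{f_s^\delta:s\in S\}\bigr|\le A\delta^{-\gamma}.
\]
Let $\eps,t>0$ be such that every $V_t(f_s^\eps)$ is finite. Then there
is an integrable random variable $Z$ such that
\[
(\mu_n-\mu)f_s\le V_t(f_s^\eps)+Z\quad\text{for all }s\in S,\qquad
\E Z\le\frac{A\eps^{-\gamma}}{nt}
+C_\gamma L\sqrt{\frac An}\;\eps^{1-\gamma/2}.
\]
\end{lemma}

\begin{proof}
Put $\delta_k=2^{-k}\eps$ and $v_{s,k}=\min_{0\le j\le k}f_s^{\delta_j}$,
so that $f_s\le v_{s,k}\le f_s^{\delta_k}$. For $k\ge1$, the link
$d_{s,k}=v_{s,k}-v_{s,k-1}$ satisfies
\[
f_s-f_s^{\delta_{k-1}}\le d_{s,k}\le0 .
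\]
Its norm is therefore at most $2L\delta_k$. Since it is nonpositive, we
get $V_\tau(d_{s,k})\le2\tau L^2\delta_k^2$ for \emph{every} $\tau>0$.
The link is determined by $f_s^{\delta_0},\dots,f_s^{\delta_k}$, so as $s$
varies there are at most $e^{H_k}$ distinct links, where
$H_k=A\delta_k^{-\gamma}/(1-2^{-\gamma})$. By Lemma~\ref{LemFinite}, the
variable $Z_k=\max_s(\mu_n-\mu)d_{s,k}$ satisfies
\[
\E Z_k\le\inf_{\tau>0}\Bigl\{2\tau L^2\delta_k^2+\frac{H_k}{n\tau}\Bigr\}
=L\delta_k\sqrt{\frac{8H_k}{n}}
=C_\gamma L\sqrt{\frac An}\;\delta_k^{1-\gamma/2}.
\]
These bounds form a convergent geometric series. By the same lemma,
$Z_0=\max_s\{(\mu_n-\mu)f_s^\eps-V_t(f_s^\eps)\}$ has
$\E Z_0\le A\eps^{-\gamma}/(nt)$.

Choose $m$ so large that $\delta_m\le\sqrt{A/n}\,\eps^{1-\gamma/2}$, and
write
\[
f_s=f_s^\eps+\sum_{k=1}^md_{s,k}+(f_s-v_{s,m}).
\]
The last term is also nonpositive, whence
$(\mu_n-\mu)(f_s-v_{s,m})\le\mu(v_{s,m}-f_s)\le L\delta_m$. We may thus
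take $Z=Z_0+\dots+Z_m+L\delta_m$.
\end{proof}

\section{Proof of Lemma~\ref{LemKey}}
\label{AppKey}

Note that $B\ge\QQ g_0=1$. Put $s_0=\sqrt{g_0}$. For $g\in\G$, let
$s=\sqrt{(g+g_0)/2}\in\bar\G$, so that $s_0/\sqrt2\le s\le\sqrt B$, and
define
\[
f_s=\log(s/s_0),\qquad k_s=\tfrac12(s_0^2-s^2).
\]
Functions involving division by $s_0$ are evaluated only under $\PP$ and
$\PP_n$. We set them to zero on the $\PP$-null set $\{s_0=0\}$, and use
the inequality $\PP(\psi/s_0)^2\le\|\psi\|^2$. From
$g/g_0\le((g+g_0)/2g_0)^2$ and $\log x\le x-1$ we obtain, respectively,
\begin{equation}
\label{EqnDrift}
\ell_n(g)\le4(\PP_nf_s+\QQ_nk_s)\quad\text{a.s.},\qquad
\PP f_s+\QQ k_s\le\QQ\bigl[s_0(s-s_0)+k_s\bigr]=-\tfrac12\|s-s_0\|^2 .
\end{equation}

For each $\delta>0$, take a minimal cover of $\bar\G$ by
$\delta$-brackets and clip their endpoints to $[s_0/\sqrt2,\sqrt B]$.
Assign to each $s$ a bracket $[l,u]$ containing it, and set
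$f_s^\delta=\log(u/s_0)$ and $k_s^\delta=\frac12(s_0^2-l^2)$. Then
\[
0\le f_s^\delta-f_s\le\sqrt2\,(u-s)/s_0,\qquad
0\le k_s^\delta-k_s\le\sqrt B\,(s-l).
\]
So Lemma~\ref{LemChain} applies to $(f_s)$ under $\PP$ and to $(k_s)$
under $\QQ$, in both cases with $L=\sqrt{2B}$. We choose
\[
t=\frac1{16B},\qquad \eps=\Bigl(\frac{AB}{n}\Bigr)^{1/(2+\gamma)},
\]
for which the two resulting variables $Z$ and $Z'$ have expectation at
most $C_\gamma\eps^2$.

It remains to bound $V_t$, with $[l,u]$ now the $\eps$-bracket of $s$. We
have
\[
(\log x)^2\max(1,x)\le2(x-1)^2\qquad\text{for }x\ge1/\sqrt2,
\]
because $\log x\le\sqrt x-1/\sqrt x$ for $x\ge1$, and
$|\log x|\le(1-x)/x$ for $x\le1$. Taking $x=u/s_0$ and using $t\le1$ gives
$V_t(f_s^\eps)\le t\|u-s_0\|^2$ under $\PP$. Next,
$|k_s^\eps|\le\sqrt B\,|l-s_0|$ and $e^{t(k_s^\eps)_+}\le e^{tB/2}\le2$,
which give $V_t(k_s^\eps)\le tB\|l-s_0\|^2$ under $\QQ$. Both $l$ and $u$
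are within $\eps$ of $s$ in norm, so
\[
V_t(f_s^\eps)+V_t(k_s^\eps)\le2tB\bigl(\|s-s_0\|+\eps\bigr)^2
\le\tfrac14\bigl(\|s-s_0\|^2+\eps^2\bigr).
\]
Combining this with~\eqref{EqnDrift} and Lemma~\ref{LemChain} yields,
almost surely for all $g\in\G$,
\[
\ell_n(g)+\|s-s_0\|^2\le W:=\eps^2+4Z+4Z' .
\]
Here $\E W\le C_\gamma\eps^2$, and $W\ge0$ as we see by taking $g=g_0$.
Finally, we have
\[
|\sqrt g-s_0|\,(\sqrt g+s_0)=2|s-s_0|\,(s+s_0)
\qquad\text{and}\qquad s+s_0\le2(\sqrt g+s_0).
\]
Hence $|\sqrt g-s_0|\le4|s-s_0|$, and
$h_\QQ^2(g_0,g)\le8\|s-s_0\|^2$. \qed

\section{Proof of Theorem~\ref{ThmLS}}
\label{AppLS}

Again $B\ge1$. Put $f_g=2(g-g_0)$ and $k_g=g_0^2-g^2$, so that
$\PP f_g+\QQ k_g=-\|g-g_0\|^2$. Clip the brackets $[l,u]$ for $\G$ to
$[0,B]$, and use the majorants $2(u-g_0)$ and $g_0^2-l^2$. Since
$g_0\le B$, Lemma~\ref{LemChain} applies to $(f_g)$ under $\PP$ and to
$(k_g)$ under $\QQ$, with $L=2B$. Take $t=1/(32B^2)$ and
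$\eps=r_n^{1/2}$, so that $\E Z$ and $\E Z'$ are at most a constant times
$r_n$. Each majorant at scale $\eps$ is at most $2B^2$ and has norm at
most $2B(\|g-g_0\|+\eps)$. Each of the two terms $V_t$ is therefore at
most $\frac14(\|g-g_0\|^2+\eps^2)$. By the definition of $\gest$,
\[
0\le\PP_nf_{\gest}+\QQ_nk_{\gest}
\le-\tfrac12\|\gest-g_0\|^2+\tfrac12\eps^2+Z+Z' ,
\]
and the claim follows on taking expectations. \qed

\end{document}
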